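\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\nabla}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[The Neumann problem outside convex sets]
{Sharp gradient estimates for the Neumann problem outside convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

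\begin{abstract}
We determine the exponents $p$ for which the estimate $\|\D u\|_{L^p}\le C\|F\|_{L^p}$ holds for the Neumann problem
\[
\Delta u=\dive F\quad\text{in }\R^d\setminus K,\qquad (\D u-F)\cdot\nu=0\quad\text{on }\partial K,
\]
where $d\ge2$ and $K$ is an arbitrary closed convex set, possibly unbounded or flat. The estimate always holds for $4/3<p<4$, with a constant independent of $K$, and it holds in restricted weak form at both endpoints. This range is optimal. For each individual $K$ we compute the exact range from its limit cones. In particular, the Helmholtz decomposition exists outside every convex body for $4/3\le p\le 4$, whereas for $d\ge3$ the theory of Lipschitz domains gives only a neighborhood of $[3/2,3]$. The proofs combine a monotonicity formula, a dimension-free spectral gap outside convex cones, and a quantitative stratification of $\partial K$.
\end{abstract}

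\maketitle

\section{Introduction}

This paper concerns the $L^p$ integrability of the gradient of weak solutions to
\begin{equation}\label{eq:PDE}
\begin{cases}
\Delta u=\dive F&\text{in }\Omega=\R^d\setminus K,\\
(\D u-F)\cdot\nu=0&\text{on }\partial K.
\end{cases}
\end{equation}
Here $d\ge2$ and $K$ is an \emph{obstacle}; that is, a nonempty closed convex set different from $\R^d$. Nothing else is assumed. The edges and vertices of $K$ may be arbitrarily sharp and may be dense in $\partial K$. If $K$ has dimension $d-1$, it is a crack, and solutions may jump across it.

For $1<p<\infty$ let
\[
G_p(\Omega)=\{\D u\mid u\in W^{1,p}_{\rm loc}(\Omega),\ \D u\in L^p(\Omega)^d\},
\]
and let $Q_K$ be the orthogonal projection of $L^2(\Omega)^d$ onto $G_2(\Omega)$. The weak formulation of \eqref{eq:PDE} is $\D u=Q_KF$, and $I-Q_K$ is the Helmholtz projection. The problem we solve is to find the exponents $p$ for which $Q_K$ is bounded on $L^p$.

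\subsection*{Background and motivations}

In bounded Lipschitz domains, Fabes-M\'endez-Mitrea \cite{FabMenMit98} proved that the Helmholtz projection is bounded for
\begin{equation}\label{eq:Lip}
3/2-\e<p<3+\e,
\end{equation}
where $\e>0$ depends on the domain, and that this range is sharp when $d\ge3$. In the plane it becomes $4/3-\e<p<4+\e$, see \cite{Mit02}. The range \eqref{eq:Lip} was extended to exterior Lipschitz domains by Lang-M\'endez \cite{LanMen06} and Tolksdorf-Watanabe \cite{TolWat20}. Jiang-Lin \cite{JiaLin22} obtained the same upper threshold for the Neumann Riesz transform.

\emph{Inside} a convex body there is no restriction on $p$. Maz'ya \cite{Maz09} proved a Lipschitz estimate for the Neumann problem, and Geng-Shen \cite{GenShe10} established the Helmholtz decomposition for every $1<p<\infty$. Both arguments use the sign of the second fundamental form of the boundary.

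\emph{Outside} a convex body, which is the setting of potential flow and of sound-hard scattering, this sign is reversed and gradients do blow up. The model is a wedge of opening $\theta\in[0,\pi)$. In polar coordinates $(\varrho,\varphi)$ around its edge, the function
\begin{equation}\label{eq:model}
\varrho^{\alpha}\cos(\alpha\varphi),\qquad \alpha=\frac{\pi}{2\pi-\theta},\qquad 0<\varphi<2\pi-\theta,
\end{equation}
solves the homogeneous problem. When $\theta=0$ its gradient is locally in weak $L^4$, but not in $L^4$. For three dimensional polyhedra, the admissible exponents are described by the edge angles and by spherical eigenvalues attached to the vertices \cite{Dau92,MazRos10}; the latter are in general not explicit. For arbitrary convex obstacles, Harnack inequalities and heat kernel bounds are proved in \cite{GyrSal11}. To our knowledge, when $d\ge3$ no range larger than \eqref{eq:Lip} was known outside a general convex body, and the constants in that range depend on the Lipschitz character of $K$.

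\subsection*{Main results and strategies}

We call \emph{Neumann harmonic} the local solutions to \eqref{eq:PDE} with $F=0$, see Definition \ref{D:sol}. Our first result says that, in every dimension, no convex obstacle produces worse integrability than the straight crack.

\begin{Theorem}[Stable weak $L^4$ estimate]\label{T:local}
There exists $C>0$, depending only on $d$, with the following property. If $K$ is an obstacle and $u$ is Neumann harmonic in $B_4$, then
\begin{equation}\label{eq:weak4}
\big|\{z\in B_1\setminus K\mid |\D u(z)|>t\}\big|\le Ct^{-4}\|\D u\|^4_{L^2(B_4\setminus K)}\qquad\text{for every }t>0,
\end{equation}
and for every $z\in B_1\setminus K$
\begin{equation}\label{eq:point}
|\D u(z)|\le C\big(1+\dist(z,K)^{-2/3}\big)\|\D u\|_{L^2(B_4\setminus K)}.
\end{equation}
\end{Theorem}

\begin{Theorem}[Stable $L^p$ estimates]\label{T:global}
For every obstacle $K$, the projection $Q_K$ is bounded from $L^{4,1}$ to $L^{4,\infty}$ and from $L^{4/3,1}$ to $L^{4/3,\infty}$, with bounds depending only on $d$. Moreover, for $4/3<p<4$ there exists $C>0$, depending only on $d$ and $p$, such that
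\[
\|Q_KF\|_{L^p(\Omega)}\le C\|F\|_{L^p(\Omega)}\qquad\text{for every }F\in (L^2\cap L^p)(\Omega)^d.
\]
\end{Theorem}

To describe the range of a given obstacle, we set
\[
K_{x,s}=(K-x)/s,\qquad x\in\partial K,\ s>0.
\]
A \emph{limit cone} of $K$ is a closed convex cone, with vertex at the origin, which is the limit of some sequence $K_{x_j,s_j}$. Convergence means local uniform convergence of the distance functions. Given a closed convex cone $\Co\ne\R^d$, let $k(\Co)$ be the codimension of the largest linear subspace contained in $\Co$. Let $\mu(\Co)$ be the first positive Neumann eigenvalue of $\Sp^{d-1}\setminus\Co$, and let $\gamma(\Co)>0$ solve $\gamma(\gamma+d-2)=\mu(\Co)$. We define
\begin{equation}\label{eq:pstar}
p_*(K)=\inf\Big\{\frac{k(\Co)}{(1-\gamma(\Co))_+}\ \Big|\ \Co\text{ is a limit cone of }K\Big\},
\end{equation}
with the convention $k/0=\infty$.

\begin{Theorem}[Exact range]\label{T:range}
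Let $K$ be an obstacle and $1<p<\infty$. Then $Q_K$ is bounded on $L^p(\Omega)^d$ if and only if
\[
p_*(K)'<p<p_*(K).
\]
Moreover $p_*(K)\ge4$, and the following hold:
\begin{itemize}
\item[i)] if $K$ is compact with nonempty interior, then $p_*(K)>4$;
\item[ii)] if $K$ has dimension $d-1$ and is not a hyperplane, then $p_*(K)=4$;
\item[iii)] if the sharpest wedge among the limit cones of $K$ has opening $\theta\le\pi/5$, then
\[
p_*(K)=\frac{2(2\pi-\theta)}{\pi-\theta}.
\]
\end{itemize}
\end{Theorem}

By $ii)$, the endpoint bounds in Theorem \ref{T:global} cannot be replaced by strong ones. By $i)$, and by $iii)$ applied to polytopes with a small dihedral angle, $[4/3,4]$ is exactly the set of exponents which are admissible for all convex bodies.

Edges have $k=2$ and $\gamma\ge1/2$, which accounts for the number $4$. One has to show that vertices are not worse. This is a property of the Neumann condition, since Dirichlet exponents tend to zero at the tip of a thin cone when $d\ge3$. It follows from the next result.

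\begin{Theorem}[Liouville]\label{T:Liouville}
Every closed convex cone $\Co\neq\R^d$ satisfies $\gamma(\Co)>1/3$. Moreover, let $K$ be any obstacle, and let $u$ be Neumann harmonic in every ball, with
\[
|u(z)|\le c(1+|z|)^\alpha\qquad\text{for some }0\le\alpha<1/3.
\]
Then $u$ is locally constant in $\Omega$.
\end{Theorem}

We do not know whether $\gamma(\Co)\ge1/2$ for every convex cone, and we do not claim that \eqref{eq:point} is optimal. The bound $1/3$ is enough for the sharp integrability results, because it makes the quotient in \eqref{eq:pstar} larger than $9/2$ whenever $k(\Co)\ge3$.

Let us describe the proofs. A monotonicity formula bounds $|\D u|$ near $x\in\partial K$ in terms of the Neumann eigenvalues of the spherical sections of $\Omega$ centered at $x$. At most scales $K$ is close to a cone, and by compactness these eigenvalues are controlled by those of cones. We then count, at each scale, the balls in which $K$ looks like a face, an edge or a vertex. This gives the open ranges of exponents. The endpoint \eqref{eq:weak4} needs more, since compactness only yields the exponent $1/2-\e$ near a thin edge. We prove that the deficit from $1/2$ is integrable over all scales. To do so, we enclose $K$ in a slightly wider wedge, and bound the error by the increments of the volume density of $K$.

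Several of the tools have antecedents. Estimates independent of a Neumann hole are proved in \cite{CorFioVit25} for thin tubes, by blow-up and a Liouville theorem whose threshold is a spherical eigenvalue; our compactness arguments are of this kind. The monotonicity formula uses the computation of Alt-Caffarelli-Friedman \cite{AltCafFri84}, for which Neumann counterparts appear in \cite{Lem15,LemMilSpi13}. The counting of scales and balls is a form of quantitative stratification \cite{CheNab13,LiNab19}, and our covering lemma quantifies the classical rectifiability argument for singular sets of convex functions, see \cite{AlbAmbCan92}. The passage from local to global estimates is a variant of the real variable methods of \cite{BluKun03,She05}.

\subsection*{Some applications}

Let $L^p_\sigma(\Omega)$ be the closure in $L^p(\Omega)^d$ of the smooth divergence free fields with compact support in $\Omega$.

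\begin{Corollary}[Helmholtz decomposition]\label{C:Helm}
Let $K$ be a compact obstacle. The topological decomposition $L^p(\Omega)^d=L^p_\sigma(\Omega)\oplus G_p(\Omega)$ holds if and only if $p_*(K)'<p<p_*(K)$. In particular, it holds outside every convex body for $4/3\le p\le4$.
\end{Corollary}

\begin{Corollary}[Riesz transform]\label{C:Riesz}
Let $K$ be a compact obstacle with nonempty interior, and let $\Delta_N$ be the Neumann Laplacian of $\Omega$. Then $\D(-\Delta_N)^{-1/2}$ is bounded on $L^p(\Omega)$ for $1<p<p_*(K)$, and in particular for $1<p\le4$.
\end{Corollary}

\subsection*{Structure of the paper}
Section \ref{sec:2} introduces solutions, the space of obstacles and the spherical eigenvalue problem. Section \ref{sec:3} contains the spectral bounds for cones and for obstacles close to cones. The monotonicity formula is proved in Section \ref{sec:4}. In Section \ref{sec:5} we study thin edges and prove Theorems \ref{T:local} and \ref{T:Liouville}. Theorems \ref{T:global} and \ref{T:range} are proved in Section \ref{sec:6}, and the two corollaries in Section \ref{sec:7}. The covering lemma is in Appendix \ref{sec:A}.

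\subsection*{Notation}
\begin{itemize}
\item[$\cdot$] $B_r(x)$ is an open ball, $B_r=B_r(0)$ and $\Sp=\partial B_1$. We write $|\cdot|$ for the Lebesgue measure on $\R^d$ and for the surface measure on $\Sp$. The standard Gaussian measure on any Euclidean space is $\g$.
\item[$\cdot$] $P_K$ is the nearest point projection onto a closed convex set $K$, and $p'=p/(p-1)$.
\item[$\cdot$] A \emph{cone} is a closed convex cone different from $\R^d$, with vertex at $0$. A \emph{wedge} of opening $\theta\in[0,\pi]$ is a cone $V+\Sigma$, where $V$ is a subspace of dimension $d-2$ and $\Sigma\subset V^\perp$ is a sector of opening $\theta$. For $\theta=0$ it is a \emph{half-hyperplane}.
\item[$\cdot$] The \emph{logarithmic measure} on $(0,\infty)$ is $ds/s$. A \emph{dyadic number} is an integer power of $2$.
\item[$\cdot$] Functions and fields are extended by zero outside their domain. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$.
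\end{itemize}

\section{Functional setting}\label{sec:2}

\subsection{Notion of solution}

\begin{Definition}\label{D:sol}
Let $K$ be an obstacle and $B$ a ball. A function $u\in H^1_{\rm loc}(B\setminus K)$ with $\D u\in L^2(B\setminus K)^d$ is \emph{Neumann harmonic in $B$} if
\[
\int_{B\setminus K}\D u\cdot\D\phi=0
\]
for every $\phi\in H^1(B\setminus K)$ which vanishes near $\partial B$.
\end{Definition}

If $\D u\in L^p(B\setminus K)^d$, then $u\in L^p(B'\setminus K)$ for every ball $B'\subset\subset B$. Indeed, either $K$ has interior points and $\Omega$ is locally Lipschitz, or $K$ lies in a hyperplane and one argues on each side of it. In particular, Neumann harmonic functions satisfy the usual Caccioppoli inequality.

\subsection{The space of obstacles}

Let $\K$ be the set of obstacles $K$ with $0\in\partial K$, endowed with the distance
\[
\Di(K,L)=\int_{\R^d}|\dist(y,K)-\dist(y,L)|\,d\g(y).
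\]
Convergence in $\K$ is local uniform convergence of the distance functions. By the Arzel\`a-Ascoli theorem $\K$ is compact; note that supporting half-spaces at $0$ pass to the limit. If $K_j\to K$, then compact subsets of $\R^d\setminus K$ eventually miss $K_j$, and compact subsets of the interior of $K$ eventually lie in $K_j$.

We say that $K\in\K$ is \emph{$\delta$-conical} if $\Di(K,K/2)\le\delta$. A limit of $\delta_j$-conical obstacles with $\delta_j\to0$ satisfies $K=K/2$, so it is a cone.

For $K\in\K$, the sets $K/s$ decrease as $s$ increases. Hence $\Phi(s)=\int\dist(y,K/s)\,d\g(y)$ is nondecreasing, takes values in $[0,\sqrt d]$, and
\begin{equation}\label{eq:Phi}
\Di(K/s,K/s')=|\Phi(s)-\Phi(s')|.
\end{equation}
Every bounded monotone function $\Psi$ on $(0,\infty)$ satisfies
\begin{equation}\label{eq:Frullani}
\int_0^\infty|\Psi(2s)-\Psi(s)|\,\frac{ds}{s}=(\sup\Psi-\inf\Psi)\log2.
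\end{equation}
Taking $\Psi=\Phi$, we obtain the following.

\begin{Lemma}[Most scales are conical]\label{L:scales}
For $K\in\K$ and $\delta>0$, the set of $s>0$ such that $K/s$ is not $\delta$-conical has logarithmic measure at most $C/\delta$.
\end{Lemma}

Next we measure how far $K\in\K$ is from being invariant in $k$ directions. For $0\le k\le d$, let
\[
N(K)=\{\xi\in\overline{B_1}\mid \xi\cdot y\le1\text{ for all }y\in K\},\qquad
\beta_k(K)=\min_{\dim V=k}\ \max_{\xi\in N(K)}|P_V\xi|,
\]
where $V$ runs over linear subspaces. Then $\beta_0=0$, $\beta_d=1$, and $\beta_k(K/s)$ is nondecreasing in $s$.

\begin{Lemma}\label{L:slide}
Let $V$ attain the minimum in $\beta_k(K)$. If $y\in K$, $w\in V$ and $|y+w|\le1$, then
\[
\dist(y+w,K)\le\beta_k(K)|w|.
\]
In particular, if $K_j$ converges to a cone $\Co$ and $\beta_k(K_j)\to0$, then $\Co$ contains every limit of the minimizing subspaces, and $k(\Co)\le d-k$.
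\end{Lemma}

\begin{proof}
Assume that $z=y+w\notin K$, and let $\xi=(z-P_Kz)/|z-P_Kz|$. For $y'\in K$ we have $\xi\cdot y'\le\xi\cdot P_Kz\le|z|\le1$, so $\xi\in N(K)$. Therefore
\[
\dist(z,K)=\xi\cdot(z-P_Kz)\le\xi\cdot(z-y)\le\beta_k(K)|w|.
\]
For the last assertion take $y=0$.
\end{proof}

\subsection{Stable inequalities on spherical sections}

For $K\in\K$ let $\omega(K)=\Sp\setminus K$. This set contains an open hemisphere. Let $\mu(K)\ge0$ be the largest constant such that
\begin{equation}\label{eq:mu}
\mu(K)\inf_{\ell}\int_{\omega(K)}(f-\ell)^2\le\int_{\omega(K)}|\D_\Sp f|^2\qquad\text{for every }f\in H^1(\omega(K)),
\end{equation}
where $\ell$ runs over the bounded locally constant functions on $\omega(K)$. A test function with zero mean and support in the hemisphere shows that $\mu(K)\le C$. We define $\gamma(K)\ge0$ by
\[
\gamma(K)\big(\gamma(K)+d-2\big)=\mu(K).
\]

\begin{Lemma}[Stable bounds for eigenfunctions]\label{L:eigen}
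There exists $\delta_0=\delta_0(d)>0$ such that the following holds for every $\delta_0$-conical $K$. The embedding $H^1(\omega(K))\subset L^2(\omega(K))$ is compact, $\mu(K)$ is the first positive Neumann eigenvalue of $\omega(K)$, and every associated eigenfunction satisfies $\|f\|_{L^\infty}\le C\|f\|_{L^2}$.
\end{Lemma}

\begin{proof}
Let $z\in\omega(K)$, $y=P_Kz$, $\xi=(z-y)/|z-y|$ and $h=\xi\cdot y\ge0$. The cap $D=\{\zeta\in\Sp\mid\xi\cdot\zeta>h\}$ contains $z$ and lies in $\omega(K)$. We have $|y|\le1$, $\dist(y,K)=0$ and $\dist(y,K/2)\ge h/2$. Since distance functions are $1$-Lipschitz, $\Di(K,K/2)\ge ch^{d+1}$. Thus $h\le1/2$ if $\delta_0$ is small.

Such caps are uniformly bi-Lipschitz equivalent to a ball of $\R^{d-1}$. The potential estimate on convex domains \cite[Lemma 7.16]{GilTru01} gives, for smooth $f\in H^1(\omega(K))$,
\[
|f(z)|\le C\int_{\omega(K)}\big(|f|+|\D_\Sp f|\big)(\zeta)\,|z-\zeta|^{2-d}\,d\zeta.
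\]
By Young's inequality and density, $\|f\|_{L^q}\le C\|f\|_{H^1}$ on $\omega(K)$ for some $q=q(d)>2$. Together with the local Rellich theorem this gives compactness, and hence the description of $\mu(K)$. Since $\mu(K)\le C$, the $L^\infty$ bound follows from the same Sobolev inequality by Moser iteration.
\end{proof}

\section{Spectral bounds for cones}\label{sec:3}

\subsection{A dimension-free spectral gap}

\begin{Lemma}[Gaussian Poincar\'e inequality on subgraphs]\label{L:Gauss}
There exists an absolute constant $\lambda>1/3$ with the following property. Let $b:\R^{d-1}\to[0,\infty]$ be such that $U=\{(y,t)\mid t<b(y)\}$ is open. Then
\[
\lambda\inf_{a\in\R}\int_U(u-a)^2\,d\g\le\int_U|\D u|^2\,d\g\qquad\text{for every }u\in H^1(U,\g).
\]
\end{Lemma}

\begin{proof}
\emph{Step 1. Two inequalities in one variable.} For $\lambda\in(0,1)$ and $t\ge0$ let
\[
\psi(t)=\int_0^\infty s^{-\lambda}e^{-s^2/2-st}\,ds,\qquad h(t)=t\psi(t)-\psi'(t).
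\]
Both functions are positive. An integration by parts gives $\psi''-t\psi'=(1-\lambda)\psi$. Hence $h'=\lambda\psi>0$ and $h''-th'=-\lambda h$. Set
\[
m=-\frac{\psi'(0)}{\psi(0)}=\sqrt2\,\frac{\Gamma(1-\lambda/2)}{\Gamma((1-\lambda)/2)},\qquad\text{so that}\qquad\frac{h'(0)}{h(0)}=\frac\lambda m.
\]
Since $\psi$ is decreasing and log-convex, $|\psi'/\psi|\le m$. For $\lambda=1/3$, the bounds $\Gamma(5/6)>1.12$ and $\Gamma(1/3)<2.68$ give $m^2>0.349$. By continuity we can fix $\lambda\in(1/3,1)$ with $m^2\ge\lambda$.

Write $w(t)=e^{-t^2/2}$. If $\varphi>0$ solves $\varphi''-t\varphi'=\sigma\varphi$, then
\[
\Big(f^2\frac{\varphi'}{\varphi}w\Big)'=\Big(f'^2+\sigma f^2-\Big(f'-f\frac{\varphi'}{\varphi}\Big)^2\Big)w\le(f'^2+\sigma f^2)w.
\]
We integrate this with $\varphi=h$, dropping the nonnegative term at the right endpoint. We also integrate it with $\varphi=\psi$, using that $f^2w\to0$ along a sequence. For $0<T\le\infty$ and $f$ in the corresponding weighted $H^1$ space, we obtain
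\begin{equation}\label{eq:1d}
\int_0^T(f'^2-\lambda f^2)w\ge-\frac\lambda mf(0)^2,\qquad
\int_0^\infty\big(f'^2+(1-\lambda)f^2\big)w\ge mf(0)^2.
\end{equation}

\smallskip
\noindent\emph{Step 2. Conclusion.} Let $v=u-a$, where $a$ is chosen so that the trace $v_0(y)=v(y,0^-)$ has zero Gaussian mean. In $\{t<0\}$ we write $v=\bar v(t)+v^\perp$, with $\bar v(t)=\int v(y,t)\,d\g(y)$. This splitting is orthogonal both for the $L^2$ norm and for the energy.

Since $\bar v(0)=0$, odd reflection and the Gaussian Poincar\'e inequality give $\int_{-\infty}^0(\bar v'^2-\lambda\bar v^2)w\ge0$. To $v^\perp$, whose trace is $v_0$, we apply the Gaussian Poincar\'e inequality in $y$ and then the second inequality in \eqref{eq:1d}, reflected in $t$. This yields
\[
\int_{\{t<0\}}(|\D v|^2-\lambda v^2)\,w\,dt\,d\g(y)\ge m\int v_0^2\,d\g.
\]
In $U\cap\{t>0\}$ we keep only the derivative in $t$, and we use the first inequality in \eqref{eq:1d} on each vertical segment:
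\[
\int_{U\cap\{t>0\}}(|\D v|^2-\lambda v^2)\,w\,dt\,d\g(y)\ge-\frac\lambda m\int v_0^2\,d\g.
\]
The sum is nonnegative because $m^2\ge\lambda$.
\end{proof}

\begin{Proposition}[Exponents of cones]\label{P:cones}
Let $\Co$ be a cone. Then $\omega(\Co)$ is connected unless $\Co$ is a hyperplane, and:
\begin{itemize}
\item[i)] if $k(\Co)=1$ or $\dim\Co\le d-2$, then $\gamma(\Co)=1$;
\item[ii)] if $\Co$ is a wedge of opening $\theta$, then $\gamma(\Co)=\pi/(2\pi-\theta)$;
\item[iii)] in all cases $\gamma(\Co)>1/3$.
\end{itemize}
In particular, if $k(\Co)\le2$ then $\gamma(\Co)\ge1/2$, with equality only for half-hyperplanes.
\end{Proposition}

\begin{proof}
If $k(\Co)=1$, then $\omega(\Co)$ consists of one or two hemispheres. If $\dim\Co\le d-2$, then $\Co\cap\Sp$ is removable for $H^1(\Sp)$. In both cases $\mu=d-1$, which proves $i)$. For a wedge, separation of variables shows that the homogeneous Neumann harmonic functions have degrees of the form $j\pi/(2\pi-\theta)+l$, with integers $j,l\ge0$. The smallest positive one is attained by \eqref{eq:model}, and $ii)$ follows. A cone with $k=2$ is either a wedge or a subspace, which gives the last assertion.

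Subspaces are covered by $i)$, so we prove $iii)$ and connectedness when there is $y\in\Co$ with $-y\notin\Co$. Let $e=y+P_\Co(-y)$. Then $e\ne0$ and $e\in\Co$. Moreover $e\cdot z\ge0$ for every $z\in\Co$, by the variational characterization of the projection onto a cone. Thus $U=\R^d\setminus\Co$ contains $\{z\cdot e<0\}$, and $U-te\subset U$ for $t\ge0$. After a rotation, $U$ is a subgraph as in Lemma \ref{L:Gauss}. In particular it is connected.

Let $f$ be an eigenfunction for $\mu=\mu(\Co)$, let $\gamma=\gamma(\Co)$, and set $u(z)=|z|^\gamma f(z/|z|)$. Then $\int_Uu\,d\g=0$. Since $\gamma^2+\mu=\gamma(2\gamma+d-2)$ and
\[
(2\gamma+d-2)\int_0^\infty r^{2\gamma+d-3}e^{-r^2/2}\,dr=\int_0^\infty r^{2\gamma+d-1}e^{-r^2/2}\,dr,
\]
we have $\int_U|\D u|^2\,d\g=\gamma\int_Uu^2\,d\g$. Lemma \ref{L:Gauss} gives $\gamma\ge\lambda>1/3$.
\end{proof}

\subsection{Obstacles close to a cone}

\begin{Lemma}[Lower semicontinuity]\label{L:lsc}
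If $K_j\in\K$ converges to a cone $\Co$, then $\liminf_j\gamma(K_j)\ge\gamma(\Co)$.
\end{Lemma}

\begin{proof}
We pass to a subsequence realizing the lower limit. For large $j$ the set $K_j$ is $\delta_0$-conical. Let $f_j$ be an eigenfunction for $\mu(K_j)$ with unit $L^2$ norm. It has zero mean on each component of $\omega(K_j)$, and $|f_j|\le C$ by Lemma \ref{L:eigen}. The set $\partial\Co\cap\Sp$ is null. By the local Rellich theorem, a subsequence converges a.e.\ on $\Sp$, and hence in $L^2(\Sp)$, to some $f\in H^1(\omega(\Co))$ with
\[
\int f=0,\qquad\int f^2=1,\qquad\int_{\omega(\Co)}|\D_\Sp f|^2\le\liminf_j\mu(K_j).
\]
This concludes the proof when $\omega(\Co)$ is connected.

If $\Co$ is a hyperplane, we choose a $(d-1)$-simplex in $\Co$ containing $\Co\cap B_2$, and we approximate its vertices by points of $K_j$. These points span hyperplanes $\Pi_j\to\Co$ with $\Pi_j\cap\Sp\subset K_j$ for large $j$. Then $f_j$ has zero mean on each side of $\Pi_j$. So $f$ has zero mean on both components of $\omega(\Co)$, and we conclude as before.
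\end{proof}

A contradiction argument based on the compactness of $\K$, Lemmas \ref{L:slide} and \ref{L:lsc}, and Proposition \ref{P:cones} now gives the following.

\begin{Corollary}\label{C:soft}
There exists $\delta_1=\delta_1(d)\in(0,1)$ such that every $\delta_1$-conical $K\in\K$ satisfies $\gamma(K)\ge1/3$. If in addition $\beta_{d-1}(K)\le\delta_1$, then $\gamma(K)\ge9/10$.
\end{Corollary}

Near edges we need a quantitative bound.

\begin{Lemma}[Comparison with a wedge]\label{L:wedge}
There exists $C_0=C_0(d)\ge2$ such that the following holds. Let $K\in\K$ be $\delta_0$-conical, and assume that $K\cap\Sp\subset z+W$, where $W$ is a wedge of opening $\theta$ and $|z|\le1/2$. Then
\[
\gamma(K)\ge\frac12+\frac{\theta}{4\pi}-C_0|z|-C_0\Big(\frac\theta{2\pi}-\frac{|K\cap\Sp|}{|\Sp|}\Big)_+.
\]
\end{Lemma}

\begin{proof}
Let $\sigma=|z|+(\theta/2\pi-|K\cap\Sp|/|\Sp|)_+$ and $\omega'=\Sp\setminus(z+W)\subset\omega(K)$. The map $y\mapsto(y-z)/|y-z|$ is a $(1+C|z|)$-bi-Lipschitz diffeomorphism of $\Sp$ which sends $\omega'$ onto $\omega(W)$. Hence $|\omega'|\ge c$, $|\omega(K)\setminus\omega'|\le C\sigma$, and the Poincar\'e inequality holds on the connected set $\omega'$ with spectral gap at least $\mu(W)-C|z|$.

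Let $f$ be an eigenfunction for $\mu(K)$ with unit $L^2$ norm. Since $\int_{\omega(K)}f=0$ and $|f|\le C$,
\[
1\ge\int_{\omega'}f^2-\frac1{|\omega'|}\Big(\int_{\omega'}f\Big)^2\ge1-C\sigma.
\]
Therefore $\mu(K)\ge\int_{\omega'}|\D_\Sp f|^2\ge\mu(W)-C\sigma$. Now
\[
\mu(W)-\mu(K)=\big(\gamma(W)-\gamma(K)\big)\big(\gamma(W)+\gamma(K)+d-2\big),
\]
and the second factor is at least $1/2$. Thus $\gamma(K)\ge\gamma(W)-C\sigma$. Finally, $\gamma(W)=\pi/(2\pi-\theta)\ge1/2+\theta/4\pi$.
\end{proof}

\section{A monotonicity formula}\label{sec:4}

\begin{Lemma}[Monotonicity]\label{L:mono}
Let $K\in\K$, $0<\e\le1$, and let $u$ be Neumann harmonic in $B_2$. Set
\[
J(r)=\int_{B_r\setminus K}|\D u|^2\max\{|y|,\e\}^{2-d}\,dy.
\]
Then $2\gamma(K/r)J(r)\le rJ'(r)$ for a.e.\ $r\in(\e,1)$. Moreover $J(1)\le C\int_{B_1\setminus K}|\D u|^2$.
\end{Lemma}

\begin{proof}
Fix $r\in(\e,1)$ such that $f=u(r\,\cdot)$ belongs to $H^1(\omega)$, where $\omega=\omega(K/r)$. We also require that $r$ is a Lebesgue point of the $L^1(\Sp)$-valued maps obtained by restricting $u\,\partial_ru$, $\partial_ru$ and $|\D u|^2$ to spheres. Almost every $r$ has these properties. Let $f_1=r(\partial_ru)(r\,\cdot)$, so that
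\[
rJ'(r)=\int_\omega\big(f_1^2+|\D_\Sp f|^2\big).
\]

Let $\ell$ be bounded and locally constant on $\omega$. Since $0\in K$, a ray from the origin never returns to $K$ after leaving it. So $\ell(y/|y|)$, which we still call $\ell$, is defined and locally constant in $B_r\setminus K$. We test the equation with
\[
(u-\ell)\max\{|y|,\e\}^{2-d}\min\{1,(r-|y|)_+/h\}
\]
and let $h\to0^+$. This gives
\[
J(r)=\int_\omega(f-\ell)f_1+\frac{d-2}2\int_{(B_r\setminus B_\e)\setminus K}\partial_r(u-\ell)^2\,|y|^{1-d}\,dy.
\]
Each ray meets the last domain of integration in an interval which is empty or ends on $\partial B_r$. Integrating along rays and dropping the inner endpoint, we find
\[
J(r)\le\int_\omega(f-\ell)f_1+\frac{d-2}2\int_\omega(f-\ell)^2.
\]
With $\gamma=\gamma(K/r)$, Young's inequality gives
\[
2\gamma J(r)\le\int_\omega f_1^2+\gamma(\gamma+d-2)\int_\omega(f-\ell)^2.
\]
The first assertion follows by taking the infimum over $\ell$ and using \eqref{eq:mu}.

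By Lemma \ref{L:scales} and Corollary \ref{C:soft}, there is $s_0=s_0(d)>0$ such that $\gamma(K/s)\ge1/3$ on a subset of $(s_0,1)$ of logarithmic measure at least $1$. If $\e\ge s_0$, the bound for $J(1)$ is obvious. Otherwise the first assertion yields
\[
\tfrac23J(s_0)\le J(1)-J(s_0)\le s_0^{2-d}\int_{B_1\setminus K}|\D u|^2,
\]
and the bound follows again.
\end{proof}

\begin{Corollary}[Pointwise gradient bound]\label{C:grad}
Let $K$ be an obstacle, and let $u$ be Neumann harmonic in $B_4$ with $\|\D u\|_{L^2(B_4\setminus K)}\le1$. Let $z\in B_1\setminus K$. If $\dist(z,K)\ge1/2$, then $|\D u(z)|\le C$. Otherwise, let $x=P_Kz\in\partial K\cap B_2$, and let $r_1\le1$ be the dyadic number with $2\dist(z,K)\le r_1<4\dist(z,K)$. Then
\begin{equation}\label{eq:grad}
|\D u(z)|\le C\exp\Big(\int_{r_1}^1\big(1-g(s)\big)\frac{ds}s\Big)
\end{equation}
for every $g\in L^1(r_1,1)$ such that $g(s)\le\gamma(K_{x,s})$ a.e.
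\end{Corollary}

\begin{proof}
The first case follows from the mean value property. In the second, we use Lemma \ref{L:mono} centered at $x$, with $\e=r_1$. The mean value property on the ball of center $z$ and radius $\dist(z,K)$ gives $|\D u(z)|^2\le Cr_1^{-2}J(r_1)$. Moreover $J(r_1)\le J(1)\exp(-2\int_{r_1}^1g\,ds/s)$ and $J(1)\le C$.
\end{proof}

\section{Stable gradient estimates}\label{sec:5}

\subsection{The deficit near an edge}

\begin{Proposition}[Integrable deficit]\label{P:edge}
Let $K\in\K$ and $\kappa\in(0,1]$. There exists a measurable function $E\ge0$ on $(0,1)$, with $\int_0^1E\,ds/s\le C(d,\kappa)$, such that
\[
\gamma(K/s)\ge\frac12-E(s)\qquad\text{whenever }0<s<1\text{ and }\beta_{d-2}(K/s)\le s^\kappa.
\]
\end{Proposition}

\begin{proof}
We use the volume density $v(s)=|K\cap B_s|/|B_s|$. It is nonincreasing, $v\le1/2$, and $v(s)\le2^dv(2s)$. We fix $\eta=\eta(d)\in(0,1/100)$ such that the $\eta$-neighborhood of a hyperplane fills at most one quarter of $B_1$.

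\smallskip
\noindent\emph{Step 1. Reduction to half-hyperplanes.} We claim that there is $\delta=\delta(d)\in(0,\delta_0]$ with the following property. Let $L\in\K$ be $\delta$-conical, with $\gamma(L)<1/2$ and $\beta_{d-2}(L)\le\delta$, and let $V$ be a minimizing subspace for $\beta_{d-2}(L)$. Then there is a unit vector $e\perp V$ such that $H=V+[0,\infty)e$ satisfies
\begin{equation}\label{eq:close}
|\dist(\cdot,L')-\dist(\cdot,H)|\le\eta\ \text{ in }B_3,\qquad\text{for every }L'\in\K\text{ with }\Di(L,L')\le\delta.
\end{equation}
Otherwise, take counterexamples $L_j,V_j$ with $\delta_j\to0$. Up to a subsequence, $V_j\to V$ and $L_j$ converges to a cone $\Co$. By Lemmas \ref{L:slide} and \ref{L:lsc}, $V\subset\Co$ and $\gamma(\Co)\le1/2$. Proposition \ref{P:cones} gives $\Co=V+[0,\infty)e$ for a unit vector $e\perp V$. Then \eqref{eq:close} holds for large $j$ with unit vectors $e_j\perp V_j$ converging to $e$, a contradiction.

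\smallskip
\noindent\emph{Step 2. Choice of an inner scale.} By \eqref{eq:Phi}, we can split $(0,\infty)$ into at most $C$ intervals such that $\Di(K/s,K/s')\le\delta$ whenever $s,s'$ lie in the same interval. For $s\in(0,1)$, let $I$ be the interval containing $s$, let $s_I=\inf I$, and set
\[
\tau=\tau(s)=M\big(s^{\kappa/3}+(s_I/s)^{1/2}\big),
\]
where $M=M(d)$ is a large constant. Then $\int_0^1\tau\,ds/s\le C(d,\kappa)$. Therefore the set
\[
X=\{s\in(0,1)\mid\tau(s)>1/4\ \text{ or }\ 2s\notin I\}
\]
has logarithmic measure at most $C(d,\kappa)$.

Fix $s\in(0,1)\setminus X$, and write $L=K/s$ and $\e=s^\kappa\le(\tau/M)^3$. Assume that $\beta_{d-2}(L)\le\e$ and $\gamma(L)<1/2$. For $M$ large, Step 1 applies to $L$ and provides $V$, $e$ and $H$.

Let $c_0=1/(2C_0)\le1/4$, with $C_0$ as in Lemma \ref{L:wedge}. Let $m\ge0$ be the smallest integer such that $\rho=2^{-m}$ satisfies $\rho\le c_0(v(\rho s)+\tau)^2$. It exists because $\tau>0$. We have $\rho\le1/4$, so by minimality
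\begin{equation}\label{eq:rho}
\frac{c_0}2\big(v(2\rho s)+\tau\big)^2<\rho\le c_0\big(v(\rho s)+\tau\big)^2.
\end{equation}
In particular $\rho>c_0\tau^2/2$. For $M$ large this implies
\begin{equation}\label{eq:small}
\rho s\in I,\qquad\frac\e\rho\le\frac{2\tau}{c_0M^3}\le\frac1{100}.
\end{equation}
Applying \eqref{eq:close} to $L'=L/\rho=K/(\rho s)$, we get
\begin{equation}\label{eq:close2}
|\dist(\cdot,L)-\dist(\cdot,H)|\le\eta\rho\ \text{ in }B_{3\rho},\qquad\text{and hence}\qquad v(\rho s)\le1/4.
\end{equation}

\smallskip
\noindent\emph{Step 3. Construction of an enclosing wedge.} Let $Z$ be the orthogonal projection of $L\cap\overline{B_1}$ onto the plane $V^\perp$. It is a compact convex set containing $0$. By Lemma \ref{L:slide},
\begin{equation}\label{eq:cyl}
\dist(y,L)\le2\e\qquad\text{for every }y\in(V+Z)\cap\overline{B_1}.
\end{equation}
We have $Z\cap\{y\cdot e\le\rho\}\subset B_{2\rho}$. Otherwise this convex set would contain a point $y$ with $|y|=2\rho$. Such a point satisfies $\dist(y,H)\ge\sqrt3\rho$, against \eqref{eq:small}, \eqref{eq:close2} and \eqref{eq:cyl}. On the other hand $\dist(2\rho e,L)\le\eta\rho$, so the segment $Z\cap\{y\cdot e=\rho\}$ is not empty.

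Let $\Sigma_0$ be the sector generated by this segment, and let $\theta_0\ge0$ be its opening. By convexity, the points of $Z$ with $y\cdot e\ge\rho$ lie in $\Sigma_0$, and the points of $\Sigma_0$ with $y\cdot e\le\rho$ lie in $Z$. Hence
\[
Z\subset\Sigma_0\cup B_{2\rho},\qquad\Sigma_0\cap B_\rho\subset Z.
\]
By \eqref{eq:cyl}, the set $(V+\Sigma_0)\cap B_\rho$ lies within distance $2\e$ of $L$. Each positive level set of $\dist(\cdot,L)$ bounds a convex set, so its area in $B_\rho$ is at most $C\rho^{d-1}$. The coarea formula and \eqref{eq:small} give, for $M$ large,
\[
\frac{\theta_0}{2\pi}\le v(\rho s)+C\frac\e\rho\le v(\rho s)+\tau.
\]
Thus $\Sigma_0$ is contained in a sector $\Sigma\subset V^\perp$ of opening $\theta=2\pi(v(\rho s)+\tau)\in(0,\pi]$. Moving $\Sigma$ backwards along its bisector, we obtain $Z\subset z+\Sigma$, where by \eqref{eq:rho}
\[
|z|=\frac{2\rho}{\sin(\theta/2)}\le\frac{2\pi\rho}\theta\le c_0\frac\theta{2\pi}.
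\]
So $L\cap\Sp\subset z+V+\Sigma$ and $C_0|z|\le\theta/4\pi$. Lemma \ref{L:wedge} yields
\[
\gamma(L)\ge\frac12-C_0\Big(v(\rho s)+\tau-\frac{|L\cap\Sp|}{|\Sp|}\Big)_+.
\]
Since $L$ is star-shaped with respect to $0$,
\[
\frac{|L\cap\Sp|}{|\Sp|}\ge\frac{|L\cap(B_2\setminus B_1)|}{|B_2\setminus B_1|}=\frac{2^dv(2s)-v(s)}{2^d-1}\ge2v(2s)-v(\rho s).
\]
We conclude that
\begin{equation}\label{eq:deficit}
\gamma(K/s)\ge\frac12-C_0\tau(s)-2C_0\big(v(\rho s)-v(2s)\big).
\end{equation}

\smallskip
\noindent\emph{Step 4. Summation over the scales.} By \eqref{eq:rho}, $v(\rho s)\le2^dv(2\rho s)\le C_1\rho^{1/2}$ with $C_1=C_1(d)$. By monotonicity, for $0\le i\le m$,
\[
v(2^{1-i}s)\le v(2^{-i}s)\le C_12^{-m/2}\le C_12^{-i/2}.
\]
Let $v_i=\min\{v,C_12^{-i/2}\}$, which is again nonincreasing. Telescoping, we find
\[
v(\rho s)-v(2s)=\sum_{i=0}^m\big(v(2^{-i}s)-v(2^{1-i}s)\big)\le Y(s):=\sum_{i=0}^\infty\big(v_i(2^{-i}s)-v_i(2^{1-i}s)\big).
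\]
By \eqref{eq:Frullani}, $\int_0^\infty Y\,ds/s\le C\sum_i2^{-i/2}\le C$. In view of \eqref{eq:deficit}, the function $E=\chi_X+C_0\tau+2C_0Y$ has the required properties.
\end{proof}

\subsection{Proof of Theorems \ref{T:local} and \ref{T:Liouville}}

\begin{proof}[Proof of Theorem \ref{T:local}]
We may assume that $\|\D u\|_{L^2(B_4\setminus K)}=1$. By Corollary \ref{C:grad} it is enough to consider points $z\in B_1$ with $0<\dist(z,K)<1/2$. Let $x$ and $r_1$ be as in that corollary. We take $g(s)=1/3$ when $K_{x,s}$ is $\delta_1$-conical, and $g(s)=0$ otherwise. Then \eqref{eq:grad}, Corollary \ref{C:soft} and Lemma \ref{L:scales} give \eqref{eq:point}. We turn to \eqref{eq:weak4}.

\smallskip
\noindent\emph{Step 1. Three regimes.} Let $N$ be as in Lemma \ref{L:cover} and $\kappa=1/(6N)$. Let $r_2$ be the smallest dyadic number in $[r_1,1]$ such that
\[
\beta_{d-1}(K_{x,r_2})>\delta_1,
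\]
and let $r_3$ be the smallest dyadic number in $[r_2,1]$ such that
\[
\beta_{d-2}(K_{x,r_3})>(r_3/2)^\kappa.
\]
In both cases we choose the value $1$ if there is no such number. By the monotonicity of the numbers $\beta_k$,
\[
\beta_{d-1}(K_{x,s})\le\delta_1\ \text{ for }s\in[r_1,r_2/2],\qquad\beta_{d-2}(K_{x,s})\le s^\kappa\ \text{ for }s\in[r_2,r_3/2].
\]
We set $g=0$ on $[r_2/2,r_2]\cup[r_3/2,r_3]$ and at the scales which are not $\delta_1$-conical. These form a set of logarithmic measure at most $C$. At the remaining scales we set $g=9/10$ in $(r_1,r_2)$, $g=1/2-E$ in $(r_2,r_3)$, and $g=1/3$ in $(r_3,1)$. Here $E$ is given by Proposition \ref{P:edge} for $K-x$. This choice is admissible in \eqref{eq:grad}. Writing
\[
r_2/r_1=2^i,\qquad r_3/r_2=2^j,\qquad r_3=2^{-l},
\]
we obtain
\begin{equation}\label{eq:ijl}
|\D u(z)|\le C\,2^{\,i/10+j/2+2l/3}.
\end{equation}

\smallskip
\noindent\emph{Step 2. Counting.} Let $A_{ijl}$ be the set of points $z$ which produce a given triple of integers $i,j,l\ge0$. We cover the corresponding points $x$ by applying Lemma \ref{L:cover} three times. With $k=d-2$, they are covered by $Cr_3^{3-d-1/6}$ balls of radius $r_3$. With $k=d-1$, those lying in one such ball are covered by $C(r_3/r_2)^{d-2}$ balls of radius $r_2$. With $k=d$, those lying in one of the latter are covered by $C(r_2/r_1)^{d-1}$ balls of radius $r_1$. The first covering is trivial if $r_3=1$, as is always the case when $d=2$, and the second is trivial if $r_2=1$. Since $|z-x|\le r_1$,
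\[
|A_{ijl}|\le Cr_3^{3-d-1/6}\Big(\frac{r_3}{r_2}\Big)^{d-2}\Big(\frac{r_2}{r_1}\Big)^{d-1}r_1^d=C\,2^{-i-2j-17l/6}.
\]

\smallskip
\noindent\emph{Step 3. Conclusion.} By \eqref{eq:ijl}, the set $A_{ijl}$ can meet $\{|\D u|>t\}$ only if $2^{-2j}\le Ct^{-4}2^{2i/5+8l/3}$. Summing first over these $j$, we bound the measure in question by
\[
Ct^{-4}\sum_{i,l\ge0}2^{-3i/5-l/6}\le Ct^{-4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Liouville}]
The first assertion is in Proposition \ref{P:cones}. For the second, fix $z\in\Omega$. We rescale \eqref{eq:point} to $B_{4R}$ and use the Caccioppoli inequality. For large $R$ this gives $|\D u(z)|\le C(z,u,K)R^{2/3+\alpha-1}$, which tends to $0$ as $R\to\infty$.
\end{proof}

\section{Global estimates and proofs of the main results}\label{sec:6}

\subsection{From local to global estimates}

\begin{Proposition}\label{P:real}
Let $K$ be an obstacle and $2<q<\infty$. Assume that, for every ball $B$ and every $u$ which is Neumann harmonic in $4B$,
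\begin{equation}\label{eq:RH}
\|\D u\|_{L^{q,\infty}(B\setminus K)}\le\Lambda|B|^{\frac1q-\frac12}\|\D u\|_{L^2(4B\setminus K)}.
\end{equation}
Then $Q_K$ maps $L^{q',1}$ to $L^{q',\infty}$, $L^{q,1}$ to $L^{q,\infty}$, and $L^p$ to $L^p$ for $q'<p<q$. The bounds depend only on $d$, $q$, $\Lambda$, and on $p$ in the last case.
\end{Proposition}

\begin{proof}
In this proof constants may depend on $q$ and $\Lambda$. The operator $Q=Q_K$ is self-adjoint. By the normability and duality of Lorentz spaces, and by interpolation, it suffices to prove
\begin{equation}\label{eq:restricted}
|\{|QF|>t\}|\le Ct^{-q'}|A|
\end{equation}
whenever $|F|\le\chi_A$ and $A\subset\Omega$ has finite measure. For $t\ge1/2$ this follows from the $L^2$ bound, so let $t<1/2$.

Let $O$ be the open set where the uncentered maximal function of $\chi_A$ exceeds $t^{q'}$. It contains almost all of $A$, and $|O|\le Ct^{-q'}|A|$. We take a Whitney decomposition of $O$ into cubes $D_i$ with circumscribed balls $B_i$. We choose it so that the balls $4B_i$ lie in $O$ and have bounded overlap, while $CB_i\not\subset O$. Then $|A\cap B_i|\le Ct^{q'}|B_i|$.

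Let $\mathcal H_i$ be the closure in $L^2(\Omega)^d$ of the fields $\chi_{4B_i}\D h$, with $h$ Neumann harmonic in $4B_i$. Let $\tilde F_i$ be the orthogonal projection of $F\chi_{D_i}$ onto $\mathcal H_i$. By \eqref{eq:RH}, for every such $h$,
\[
\Big|\int_{D_i}F\cdot\D h\Big|\le C|A\cap B_i|^{1/q'}\|\D h\|_{L^{q,\infty}(B_i\setminus K)}\le Ct|B_i|^{1/2}\|\D h\|_{L^2(4B_i\setminus K)}.
\]
Hence $\|\tilde F_i\|_{L^2}^2\le Ct^2|B_i|$, and $\tilde F=\sum_i\tilde F_i$ satisfies $\|\tilde F\|_{L^2}^2\le Ct^2|O|$.

If $G\in L^2(\Omega)^d$ vanishes in $O$, then $\chi_{4B_i}QG\in\mathcal H_i$ for every $i$. Therefore $\int(F-\tilde F)\cdot QG=0$. This means that $QF=Q\tilde F$ outside $O$. Thus
\[
|\{|QF|>t\}|\le|O|+t^{-2}\|\tilde F\|_{L^2}^2\le C|O|,
\]
which is \eqref{eq:restricted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:global}]
The class of obstacles is invariant under translations and dilations. So \eqref{eq:weak4} gives \eqref{eq:RH} with $q=4$ and $\Lambda=\Lambda(d)$, and Proposition \ref{P:real} applies.
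\end{proof}

\subsection{Proof of Theorem \ref{T:range}}

\begin{proof}[Proof of Theorem \ref{T:range}]
We write $p_*=p_*(K)$.

\smallskip
\noindent\emph{Step 1. The value of $p_*$.} The limit cones of $K$ form a nonempty compact subset of $\K$. On this set $k$ is lower semicontinuous, and so is $\gamma$ by Lemma \ref{L:lsc}. Hence the infimum in \eqref{eq:pstar} is attained.

By Proposition \ref{P:cones}, the quotient in \eqref{eq:pstar} equals $2(2\pi-\theta)/(\pi-\theta)$ for a wedge of opening $\theta<\pi$. This function is increasing, and takes the values $4$ at $\theta=0$ and $9/2$ at $\theta=\pi/5$. For all other cones the quotient exceeds $9/2$. This proves $iii)$ and shows that $p_*\ge4$, with equality if and only if a half-hyperplane is a limit cone.

If $K$ is compact with nonempty interior, a limit of $K_{x_j,s_j}$ is $\{0\}$ when $s_j$ is unbounded, and has interior points otherwise. This gives $i)$. If $K$ is as in $ii)$, its relative boundary has a point of differentiability, and the tangent cone there is a half-hyperplane. This gives $ii)$.

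\smallskip
\noindent\emph{Step 2. Boundedness for $p_*'<p<p_*$.} Let $2<q<\bar q<p_*$. There exists $\e\in(0,1)$ such that, for $1\le k\le d$, $x\in\partial K$ and $s>0$,
\begin{equation}\label{eq:strata}
K_{x,s}\text{ is $\e$-conical and }\beta_{d-k}(K_{x,s})\le\e\quad\Longrightarrow\quad\gamma(K_{x,s})\ge1-k/\bar q.
\end{equation}
Otherwise Lemmas \ref{L:slide} and \ref{L:lsc} would give a limit cone with $k(\Co)\le k$ and $\gamma(\Co)\le1-k/\bar q$, against $\bar q<p_*$. The same $\e$ works for all translates and dilates of $K$. In this step constants may depend on $\e$, $q$ and $\bar q$.

Let $u$, $z$, $x$ and $r_1$ be as in the second case of Corollary \ref{C:grad}. For $k=1,\dots,d$, let $r_{k+1}$ be the smallest dyadic number in $[r_k,1]$ with $\beta_{d-k}(K_{x,r_{k+1}})>\e$, and let $r_{k+1}=1$ if there is none. Note that $r_{d+1}=1$. Write $r_{k+1}/r_k=2^{j_k}$. By \eqref{eq:strata}, \eqref{eq:grad} and Lemma \ref{L:scales},
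\[
|\D u(z)|\le C\prod_{k=1}^d2^{kj_k/\bar q}.
\]
For each $k$, either $r_k=1$ or $\beta_{d-k+1}(K_{x,r_k})>\e$. Applying Lemma \ref{L:cover} $d$ times, we see that the points $z$ with given $j_1,\dots,j_d$ have measure at most
\[
Cr_1^d\prod_{k=1}^d2^{(d-k)j_k}=C\prod_{k=1}^d2^{-kj_k}.
\]
Since $q<\bar q$, summation over $j_1,\dots,j_d$ gives $\|\D u\|_{L^q(B_1\setminus K)}\le C$. By scaling \eqref{eq:RH} holds, and $Q_K$ is bounded on $L^p$ for $q'<p<q$. Finally we let $q\to p_*$.

\smallskip
\noindent\emph{Step 3. A singular solution outside the extremal cone.} Assume from now on that $p_*<\infty$, and let $\Co$ attain \eqref{eq:pstar}. We write $\gamma=\gamma(\Co)<1$, $\mu=\mu(\Co)$ and $k=k(\Co)$. If $\Co$ has empty interior, then by Proposition \ref{P:cones} it has dimension $d-1$ and is not a hyperplane. One of its tangent cones is then a half-hyperplane, which is a limit cone of $K$ by a diagonal argument. By Step 1, we may thus assume that $\Co$ either has interior points or is a half-hyperplane.

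Let $f$ be an eigenfunction for $\mu$, which is bounded by Lemma \ref{L:eigen}. We choose $R\in C^\infty(0,\infty)$ such that $R(r)=r^\gamma$ for small $r$, $R(r)=0$ for large $r$, and $\int_0^\infty R\,r^{d-3}dr=0$. For $r>0$ and $\zeta\in\omega(\Co)$ set
\[
U(r\zeta)=R(r)f(\zeta),\qquad F(r\zeta)=h(r)f(\zeta)\zeta,\qquad h(r)=R'(r)-\mu r^{1-d}\int_0^rR\,s^{d-3}ds.
\]
The function $h$ vanishes for small and for large $r$. So $F$ is bounded and has compact support.

Let $\phi$ be bounded with $\D\phi\in G_2(\R^d\setminus\Co)$, and let $b(r)=\int_{\omega(\Co)}f(\zeta)\phi(r\zeta)\,d\zeta$. The equation of $f$ and an integration by parts give
\[
\int\D U\cdot\D\phi=\int_0^\infty\big(R'b'r^{d-1}+\mu Rb\,r^{d-3}\big)dr=\int_0^\infty hb'r^{d-1}dr=\int F\cdot\D\phi.
\]
By truncation the same holds for unbounded $\phi$. Hence $Q_\Co F=\D U$.

We claim that $\D U\notin L^p$ for $p\ge p_*$. Near the origin $U$ coincides with $U_0=r^\gamma f$. By homogeneity, $U_0$ is Neumann harmonic in every ball. Testing with $\phi\,e^{-|z|^2/2}$, cut off at infinity, and using $z\cdot\D U_0=\gamma U_0$, we get
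\[
\int\D U_0\cdot\D\phi\,d\g=\gamma\int U_0\,\phi\,d\g\qquad\text{for every }\phi\in H^1(\R^d\setminus\Co,\g).
\]
Let $V$ be the largest subspace contained in $\Co$, and let $\phi$ be $U_0$ minus its Gaussian average along $V$. Then $\int|\D\phi|^2d\g=\gamma\int\phi^2d\g$. Since $\gamma<1$, the Gaussian Poincar\'e inequality on $V$ forces $\phi=0$. Therefore $\D U_0$ is a nonzero homogeneous field of degree $\gamma-1$ which depends only on $k$ variables. It is not in $L^p$ near the origin when $p(1-\gamma)\ge k$, and the claim follows.

\smallskip
\noindent\emph{Step 4. Unboundedness.} By duality, it is enough to reach a contradiction assuming that $Q_K$ is bounded on $L^p$ for some $p\ge p_*$. Let $K_j=K_{x_j,s_j}\to\Co$ and $\Omega_j=\R^d\setminus K_j$. The operators $Q_{K_j}$ have the same norm on $L^p$ as $Q_K$. Hence, up to a subsequence, $G_j=Q_{K_j}(F\chi_{\Omega_j})$ converges weakly in $L^2$ and in $L^p$ to a field $G$. Its restriction to $\R^d\setminus\Co$ belongs to $G_2(\R^d\setminus\Co)$. Note that $\chi_{\Omega_j}\to\chi_{\R^d\setminus\Co}$ almost everywhere.

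There exist $U_j\in H^1(\Omega_j)$ with $\chi_{\Omega_j}\D U_j\to\D U$ in $L^2(\R^d)^d$. If $\Co$ has interior points, its complement is a Lipschitz domain, and we restrict to $\Omega_j$ an $H^1(\R^d)$ extension of $U$. If $\Co$ is a half-hyperplane, then $U\in H^1(\R^d\setminus S)$ for a large $(d-1)$-simplex $S\subset\Co$. Approximating the vertices of $S$ by points of $K_j$, we find affine maps $T_j$ converging to the identity with $T_j(S)\subset K_j$. We then take $U_j=U\circ T_j^{-1}$.

By the minimality of orthogonal projections,
\[
\|F-G\|_{L^2(\R^d\setminus\Co)}\le\liminf_j\|F-G_j\|_{L^2(\Omega_j)}\le\lim_j\|F-\D U_j\|_{L^2(\Omega_j)}=\|F-\D U\|_{L^2(\R^d\setminus\Co)}.
\]
Since $\D U=Q_\Co F$, we get $G=\D U$ outside $\Co$. Hence $\D U\in L^p$, against Step 3.
\end{proof}

\section{Helmholtz decomposition and Riesz transform}\label{sec:7}

\begin{proof}[Proof of Corollary \ref{C:Helm}]
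\emph{Step 1. Density.} We show that gradients of functions in $H^1(\Omega)\cap W^{1,p}(\Omega)$ with bounded support are dense in $G_p(\Omega)$. Let $\D u\in G_p(\Omega)$. We subtract from $u$ its mean on a large annulus and cut off in that annulus. By the Poincar\'e inequality, the error tends to zero in $L^p$. So we may assume that $u\in W^{1,p}(\Omega)$ has bounded support, which settles the case $p\ge2$.

Let $p<2$. If $K$ has interior points, $\Omega$ is Lipschitz and smooth functions are dense. Otherwise $K$ lies in a hyperplane. Let $S$ be the boundary of $K$ relative to this hyperplane. The $\e$-neighborhood of $S$ has volume $O(\e^2)$. After truncating $u$, we can cut it off near $S$, since the gradient of the cut-off contributes $O(\e^{2-p})$. By a partition of unity we are left with functions supported in balls which either miss $K$ or are divided by $K$ into two half-balls. There, functions which are smooth up to the boundary on each side are dense.

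\smallskip
\noindent\emph{Step 2. Sufficiency.} By de Rham's theorem, $L^p_\sigma(\Omega)$ is the annihilator of $G_{p'}(\Omega)$. Let $p_*'<p<p_*$. By Theorem \ref{T:range} and Step 1, $Q_K$ extends to bounded projections of $L^p$ onto $G_p(\Omega)$ and of $L^{p'}$ onto $G_{p'}(\Omega)$. They are adjoint to each other, so the kernel of the first is $L^p_\sigma(\Omega)$.

\smallskip
\noindent\emph{Step 3. Necessity.} Assume that the decomposition holds in $L^p$. Taking annihilators, it also holds in $L^{p'}$, so we may assume $p>2$. Let $F\in C_c^\infty(\Omega)^d$, and let $\D u$ be its component in $G_p(\Omega)$. Near infinity $u$ is harmonic with zero flux, and $\D u\in L^p$. Hence $\D u=O(|z|^{-d})$, and $\D u\in G_2(\Omega)$. The field $F-\D u$ annihilates the gradients of $H^1$ functions with bounded support. By Step 1, $\D u=Q_KF$. So $Q_K$ is bounded on $L^p$, and $p<p_*$ by Theorem \ref{T:range}.
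\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Riesz}]
The set $\Omega$ is an exterior Lipschitz domain. On such domains the Neumann Riesz transform is bounded for $1<p\le2$, see \cite[\S1]{JiaLin22}. By \cite[Theorem 1.2]{JiaLin22}, it is bounded for a given $p>2$ if there are constants $C>0$ and $1<\alpha_1<\alpha_2$ such that
\begin{equation}\label{eq:JL}
\Big(\frac1{|B\cap\Omega|}\int_{B\cap\Omega}|\D u|^p\Big)^{1/p}\le\frac{C}{r\,|\alpha_1B\cap\Omega|}\int_{\alpha_1B\cap\Omega}|u|
\end{equation}
for every ball $B$ of radius $r$ centered in $\Omega$ and every $u$ which is Neumann harmonic in $\alpha_2B$.

Such balls satisfy $|B\cap\Omega|\ge|B|/2$. Moreover, on every line through a point of $\Omega$, one of the two half-lines misses $K$. Hence Gagliardo's proof gives $\|\phi\|_{L^{d/(d-1)}(\Omega)}\le\|\D\phi\|_{L^1(\Omega)}$ for functions with bounded support, and Moser's $L^1$--$L^\infty$ estimate holds at every scale. For $2<p<p_*$, we combine it with the Caccioppoli inequality and with the local $L^p$ gradient bound from Step 2 of the proof of Theorem \ref{T:range}. This gives \eqref{eq:JL} with $\alpha_1=16$ and $\alpha_2=32$.
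\end{proof}

\appendix
\section{Geometry of convex obstacles}\label{sec:A}

\begin{Lemma}[Covering of the strata]\label{L:cover}
There exist $C,N\ge1$, depending only on $d$, with the following property. Let $K$ be an obstacle, $1\le k\le d$, $0<\e<1$ and $0<r\le R$. For every ball $B$ of radius $R$, the set
\[
A=\{x\in\partial K\cap B\mid\beta_k(K_{x,r})>\e\}
\]
can be covered by at most $C\e^{-N}(R/r)^{k-1}$ balls of radius $r$.
\end{Lemma}

\begin{proof}
Let $m=d-k+1$ and $x\in A$. The orthogonal complement of at most $m-1$ vectors contains a subspace of dimension $k$. So we can choose inductively $\xi_1(x),\dots,\xi_m(x)\in N(K_{x,r})$, each at distance greater than $\e$ from the span of the previous ones. These vectors have length at most $1$, and they span a parallelepiped of $m$-dimensional volume at least $\e^m$. If $V(x)$ is their span, Cramer's rule gives
\begin{equation}\label{eq:Cramer}
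|P_{V(x)}w|\le C_2\e^{-m}\max_i|\xi_i(x)\cdot w|\qquad\text{for every }w\in\R^d,
\end{equation}
with $C_2=C_2(d)\ge1$. Moreover, by the definition of $N(K_{x,r})$,
\begin{equation}\label{eq:normal}
\xi_i(x)\cdot(y-x)\le r\qquad\text{for every }y\in K.
\end{equation}

Let $\sigma=\e^m/(2C_2)$. We split $A$ into at most $C\sigma^{-md}$ classes, so that $|\xi_i(x)-\xi_i(x')|\le\sigma$ for all $i$ whenever $x,x'$ are in the same class. Fix a class and a point $x_0$ in it, and let $V=V(x_0)$. For $x,x'$ in this class, \eqref{eq:normal} at $x$ and at $x'$ gives
\[
|\xi_i(x_0)\cdot(x-x')|\le r+\sigma|x-x'|.
\]
By \eqref{eq:Cramer}, $|P_V(x-x')|\le r/(2\sigma)+|x-x'|/2$. Therefore
\[
|x-x'|\le2|P_{V^\perp}(x-x')|+r/\sigma.
\]
Since $\dim V^\perp=k-1$, the set $P_{V^\perp}(B)$ is covered by $C(R/r)^{k-1}$ sets of diameter $r$. The points of the class which project into one of them form a set of diameter at most $3r/\sigma$, which is covered by $C\sigma^{-d}$ balls of radius $r$. In total we use at most $C\sigma^{-(m+1)d}(R/r)^{k-1}$ balls, and we can take $N=d^2(d+1)$.
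\end{proof}

\end{document}
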